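\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Pr{\mathbf{P}}
\def\Ex{\mathbf{E}}
\def\Z{\mathbb{Z}}
\def\pe{\mathsf{p}}
\def\calC{\mathcal{C}}
\def\K{\mathcal{K}}
\def\calM{\mathcal{M}}
\def\one{\mathbf{1}}

\begin{document}

\title[Random walks among random obstacles]{A short proof of poly-logarithmic
localization for random walks among random obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let the sites of $\Z^d$, $d\ge 2$, be open independently with a supercritical
probability, put obstacles on the other sites, and suppose that the open cluster
of the origin is infinite. Ding and Xu proved that a simple random walk
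conditioned to avoid the obstacles for $n$ steps travels at linear speed to a set
of poly-logarithmic volume and then stays there. We give a short proof of their
theorem in full. It rests on one test vector for a principal eigenvalue, the
replacement of one excursion, and one exponential moment for the loops erased
from the path.
\end{abstract}

\keywords{Random walk among random obstacles, localization}
\subjclass[2020]{60K37, 60H25}

\maketitle

\section{Introduction}

Fix $d\ge2$ and $\pe\in(p_c(\Z^d),1)$, where $p_c(\Z^d)$ is the critical point of
site percolation. Declare the sites of $\Z^d$ open independently with probability
$\pe$, and put an obstacle on every site that is not open. Let $(S_t)_{t\ge0}$ be
a discrete time simple random walk from the origin, and let $\tau$ be the first
time at which it stands on an obstacle. The symbols $\P,\E$ refer to the
environment and $\Pr,\Ex$ to the walk, and $S_{[a,b]}=\{S_t:a\le t\le b\}$. We
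give a new proof of the following theorem of Ding and Xu
\cite[Theorem 1.1]{DX17}.

\begin{thm}\label{thm-main}
Condition on the open cluster of the origin being infinite. There are a constant
$C_0=C_0(d,\pe)$, sets $D_n\subset\Z^d$ determined by the environment, and random
times $T\in[0,C_0n(\log n)^{-2/d}]$ such that
\[
|D_n|\le(\log n)^{C_0},\qquad \operatorname{dist}(0,D_n)\ge n(\log n)^{-100d^2},
\]
and, as $n\to\infty$,
\begin{equation}\label{eq-main}
\Pr\big(T\le C_0|S_T|,\ S_{[T,n]}\subset D_n\mid\tau>n\big)\to1
\quad\text{in $\P$-probability.}
\end{equation}
\end{thm}

Apart from textbook facts, the proof uses two classical estimates on supercritical
percolation, stated as \eqref{eq-KZ} and \eqref{eq-AP}. It uses no earlier result
on walks among obstacles.

\subsection{Background and related results}

The annealed asymptotics of the survival probability are due to Donsker and
Varadhan \cite{DV79}. In a typical fixed environment, $-\log\Pr(\tau>n)$ is
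asymptotic to a multiple of $n(\log n)^{-2/d}$. This was shown by Sznitman for
Brownian motion among Poissonian obstacles (see \cite{Sz98}) and by Antal
\cite{An95} on the lattice. Sznitman \cite{Sz96} also proved that Brownian motion
conditioned to survive until time $t$ ends in a set of volume $t^{o(1)}$. For
other potentials we refer to the monograph \cite{Ko16}.

Theorem~\ref{thm-main} has since been sharpened. Ding and Xu \cite{DX18} showed
that a single island dominates and that it is asymptotically a ball. Ding,
Fukushima, Sun and Xu \cite{DFSX} showed that this ball is free of obstacles and
found the limiting law of the walk inside it. Both papers take \cite{DX17} as an
input, and we know of no proof of Theorem~\ref{thm-main} other than the original
one.

\subsection{A word on proof strategy}

We attach to each site the principal eigenvalue of the killed walk in a box of
poly-logarithmic size around it. In Section~\ref{sec-tail} we show that opening
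one well chosen site raises a high eigenvalue by a negative power of $\log n$, at
a poly-logarithmic cost in probability. Consequently there is a level $\lambda_*$
that is exceeded only on a few well separated islands, and is exceeded by a
definite margin at some site that is cheap to reach
(Section~\ref{sec-candidate}).

Now consider the first time at which the walk sees an eigenvalue almost as large
as the best one on its whole path. After this time it has almost nothing to gain
by moving on, and a long excursion is much less likely than waiting on the spot.
This gives confinement (Section~\ref{sec-endpoint}). Before this time it moves in
a set whose principal eigenvalue is smaller than the best one by a definite
margin. The loops erased from this part of the path therefore have exponential
moments, and this gives the linear travel time (Section~\ref{sec-path}).

\subsection{Comparison to earlier works}

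The overall plan comes from \cite{DX17}: remove an obstacle to control a tail,
select islands by a quantile, and erase loops to control the travel time.
Section~\ref{sec-candidate} follows the corresponding section of that paper, and
Lemmas~\ref{lem-local}, \ref{lem-wait} and \ref{lem-animal} are variants of its
Lemmas 3.2, 4.6 and 5.3. The three main steps are done differently.
\begin{itemize}
\item The tail estimate of \cite[Section 2]{DX17} uses a percolation argument for
coarse-grained boxes, local times, and the insertion of paths controlled by
harmonic measure, and it is then iterated. We use a test vector, once. Much finer
estimates on how eigenvalues respond to changes of the obstacles appear in
\cite{DFSX}.
\item We use the elementary bound \eqref{eq-local} at two scales in place of the
expansion over successive excursions in \cite[Lemma 4.5]{DX17}. By stopping at the
first almost optimal site, we also avoid the separate treatment of nearly tied
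islands in \cite[Lemma 5.6]{DX17}.
\item In \cite[Section 5]{DX17}, short and long loops are removed by two different
surgeries. We weight paths exponentially in their length. This makes the loops
independent, and one Chernoff bound handles all of them. Such weights are used in
\cite{Sz98,DX18}, and the use of lattice animals to bound crossing times goes back
to Sznitman \cite{Sz95}.
\end{itemize}

\subsection{Notation convention}

The letters $C,c$ denote positive constants that depend only on $(d,\pe)$ and may
change from line to line. Numbered constants are fixed, and $n$ is always large.
\emph{With high probability} means with $\P$-probability tending to one, given
that the open cluster $\calC$ of the origin is infinite. This condition has a
fixed positive probability, so we may estimate exceptional events without it, and
$\P$ is unconditioned in all computations.

We write $|x|$ for the Euclidean norm and $\|x\|$ for the maximum norm. Distances
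in the proofs refer to the latter. Let $Q_r(x)=\{y\in\Z^d:\|y-x\|\le r\}$ and
$Q_r=Q_r(0)$. Up to time $n$ a surviving walk stays in $\Lambda=\calC\cap Q_n$. A
path $\gamma$ has $|\gamma|$ steps, and $D(x,y)$ is the least number of steps of
an open path from $x$ to $y$. We put $h_t(x)=\Pr^x(\tau>t)$, where $\Pr^x$ is the
law of the walk started at $x$.

Let $P$ be the transition matrix of the walk and $P_A$ its restriction to
$A\subset\Z^d$, so that $P_A^t(x,y)=\Pr^x(S_{[0,t]}\subset A,\,S_t=y)$. For finite
$A$ let $\lambda(A)$ be the largest eigenvalue of $P_A$, with
$\lambda(\varnothing)=0$. It is nondecreasing in $A$ and has a nonnegative
eigenvector of unit $\ell^2$ norm, which we call a principal eigenvector. It is
also the operator norm of $P_A$ on $\ell^2(A)$, so
\begin{equation}\label{eq-norm}
P_A^t(x,y)\le\lambda(A)^t,\qquad \sum_yP_A^t(x,y)\le|A|^{1/2}\lambda(A)^t.
\end{equation}
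Finally we fix the following scales, which are not optimized:
\[
L=\log n,\quad R=\lceil L^{15d}\rceil,\quad \delta=\frac LR,\quad
\theta=\frac L{R^{11}},\quad q=\Big(\frac{R^4}n\Big)^d,\quad \rho=\frac n{R^9}.
\]

\section{Tail behavior of principal eigenvalues}\label{sec-tail}

Let $\calC_r(x)$ be the set of sites joined to $x$ by an open path inside
$Q_r(x)$, and let $\lambda_r(x)=\lambda(\calC_r(x))$. This variable is determined
by the environment in $Q_r(x)$, and it is nondecreasing in $r$ and in the set of
open sites. Define the quantile
\[
\lambda_*=\max\{\lambda:\ \P(\lambda_R(0)\ge\lambda)\ge q\}.
\]
The aim of this section is to show that the tail does not drop abruptly above
$\lambda_*$.

\begin{proposition}\label{prop-tail}
We have $\lambda_*\ge\exp(-CL^{-2/d})$ and
\begin{equation}\label{eq-tail}
\P(\lambda_R(0)>\lambda_*)\le q,\qquad
\P(\lambda_{R+1}(0)\ge e^{6\delta}\lambda_*)\ge cqR^{-d}.
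\end{equation}
\end{proposition}

We first record two elementary lemmas, which are used throughout the paper.

\subsection{Survival probabilities and slow sites}

\begin{lemma}\label{lem-local}
Let $A$ be a finite nonempty set of open sites, with principal eigenvector $\phi$.
Then
\begin{align}
\lambda(A)^t&\le\sum_{x\in A}\phi(x)^2h_t(x)&&\text{for all }t\ge0,
\label{eq-schur}\\
\lambda(A)&\le e^{L/r}\max_{x\in A}\lambda_r(x)&&\text{for }r\in\{R,R^{11}\}.
\label{eq-local}
\end{align}
\end{lemma}

\begin{proof}
We have $\lambda(A)^t=\sum_{x,y}\phi(x)\phi(y)P_A^t(x,y)$. The inequality
$2\phi(x)\phi(y)\le\phi(x)^2+\phi(y)^2$ and the symmetry of $P_A$ give
\eqref{eq-schur}. A walk from $x$ that survives $r$ steps stays in $\calC_r(x)$,
so \eqref{eq-norm} gives
$h_r(x)\le(2r+1)^{d/2}\lambda_r(x)^r\le e^L\lambda_r(x)^r$. Insert this in
\eqref{eq-schur} with $t=r$.
\end{proof}

Call a site $x$ \emph{$t$-slow} if $h_t(x)>1/2$. This event is determined by the
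environment in $Q_t(x)$.

\begin{lemma}\label{lem-annealed}
For all $t\ge1$,
\begin{equation}\label{eq-slow}
\P(x\text{ is $t$-slow})\le C\exp(-ct^{1/3}).
\end{equation}
Moreover, with high probability,
\begin{equation}\label{eq-range}
\Pr(\tau>t,\ |S_{[0,t]}|\ge k)\le\pe^{k/2}
\qquad\text{for all }t\ge0,\ k\ge\sqrt n.
\end{equation}
\end{lemma}

\begin{proof}
By the central limit theorem, $\Pr(\|S_{k^2}\|\ge k)\ge c$ for all $k\ge1$. Take
$k=\lfloor t^{1/3}\rfloor$. Since $[0,t]$ contains $k$ consecutive blocks of $k^2$
steps, $\Pr(|S_{[0,t]}|\le k)\le(1-c)^k$. Hence
$\E h_t(0)=\Ex\,\pe^{|S_{[0,t]}|}\le\pe^k+(1-c)^k$, and Markov's inequality gives
\eqref{eq-slow}.

If $\sigma_k$ is the first time at which the walk has visited $k$ sites, then
$\E\,\Pr(\tau>\sigma_k)=\pe^k$. So $\Pr(\tau>\sigma_k)\le\pe^{k/2}$ outside an
event of $\P$-probability at most $\pe^{k/2}$. Sum over the integers
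$k\ge\sqrt n$.
\end{proof}

\subsection{Opening one site}

\begin{proof}[Proof of Proposition~\ref{prop-tail}]
The first bound in \eqref{eq-tail} holds because $\lambda_R(0)$ takes finitely
many values. If $r=\lfloor cL^{1/d}\rfloor$ with $c$ small, then $Q_r$ is entirely
open with probability at least $1/n\ge q$. Hence
$\lambda_*\ge\lambda(Q_r)=\cos\frac\pi{2r+2}\ge\exp(-CL^{-2/d})$. We prove the
second bound in \eqref{eq-tail} in three steps.

\smallskip\noindent{\bf Step 1: slow sites are few.}
Put $k=\lfloor L^{1/d}\rfloor$ and $m=\lceil L^4\rceil$. Let $G$ be the event that
$Q_R$ contains no $m$-slow site and at most $L^3$ sites that are $k$-slow. Among
more than $L^3$ sites one can greedily choose $\lceil L\rceil$ at mutual distances
larger than $2k$, and these are $k$-slow independently. By \eqref{eq-slow},
\[
\P(G^c)\le C|Q_R|e^{-cm^{1/3}}+\big(C|Q_R|e^{-ck^{1/3}}\big)^{\lceil L\rceil}
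\le n^{-2d}.
\]
So the event $H=G\cap\{\lambda_R(0)\ge\lambda_*\}$ has probability at least $q/2$.

\smallskip\noindent{\bf Step 2: the eigenvector is not small at the boundary.}
Suppose that $H$ occurs. Let $A=\calC_R(0)$ and $\lambda=\lambda(A)$, and let
$\phi$ be a principal eigenvector, extended by zero. By \eqref{eq-schur},
\[
\tfrac34\le\lambda_*^k\le\sum_{x\in A}\phi(x)^2h_k(x)
\le\tfrac12+L^3\max_x\phi(x)^2,
\]
so some $x\in A$ has $\phi(x)\ge\frac12L^{-3/2}$. This site is not $m$-slow, so
the walk from $x$ leaves $A$ within $m$ steps with probability at least $1/2$.
Hence there are a time $1\le t\le m$ and a site $z\notin A$ such that the first
exit takes place at time $t$ and at $z$ with probability
\[
\sum_{y\in A}P_A^{t-1}(x,y)P(y,z)\ge\frac1{2m(2m+1)^d}.
\]
For $y\in A$ we have
$\phi(y)\ge\lambda^{t-1}\phi(y)=(P_A^{t-1}\phi)(y)\ge P_A^{t-1}(x,y)\phi(x)$.
Therefore
\[
b:=(P\phi)(z)\ge\frac{\phi(x)}{2m(2m+1)^d}\ge cL^{-4d-11/2}.
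\]

\smallskip\noindent{\bf Step 3: we open $z$.}
The test vector $g=\phi+b\one_{\{z\}}$ has $\langle g,g\rangle=1+b^2$ and
$\langle g,Pg\rangle=\lambda+2b^2$. Since $\lambda,b\le1$,
\[
\lambda(A\cup\{z\})\ge\frac{\lambda+2b^2}{1+b^2}
\ge\lambda\Big(1+\frac{b^2}2\Big)\ge e^{6\delta}\lambda_*.
\]
In the last step we used $b^2\ge cL^{-8d-11}$, $\delta\le L^{1-15d}$ and
$8d+11<15d-1$. The site $z$ is adjacent to $A$, so it lies in $Q_{R+1}$, and once
it is made open we have $A\cup\{z\}\subset\calC_{R+1}(0)$. (It may be open
already.) Thus every environment in $H$ is moved into
$B=\{\lambda_{R+1}(0)\ge e^{6\delta}\lambda_*\}$ by making one site of $Q_{R+1}$
open. It follows that
\[
\frac q2\le\P(H)\le\sum_{z\in Q_{R+1}}\P(B\mid z\text{ is open})
\le\frac{|Q_{R+1}|}{\pe}\,\P(B).\qedhere
\]
\end{proof}

\section{Candidate regions for localization}\label{sec-candidate}

We locate the islands at scale $R$ and compare them at the larger scale $R^{11}$,
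where \eqref{eq-local} is more accurate. Set
\[
\K=\{x\in Q_{2n}:\lambda_R(x)>\lambda_*\},\qquad \mu(x)=\lambda_{R^{11}}(x).
\]
For a nonempty set $A\subset Q_{2n}$ of open sites, \eqref{eq-local} gives
\begin{equation}\label{eq-two-scales}
\lambda(A)\le e^\delta\lambda_*\ \text{ if }A\cap\K=\varnothing,\qquad
\text{and}\qquad\lambda(A)\le e^\theta\max_{x\in A}\mu(x)\ \text{ in any case.}
\end{equation}

\begin{lemma}\label{lem-islands}
With high probability the following statements hold.
\begin{enumerate}
\item[(a)] $|\K|\le R^{5d}$ and $\K\cap Q_\rho=\varnothing$.
\item[(b)] No two sites $x,y\in\K$ satisfy $2R<\|x-y\|\le\rho$.
\item[(c)] Some $v\in\calC\cap Q_{n/R}$ has $\mu(v)\ge e^{6\delta}\lambda_*$.
\item[(d)] $D(x,y)\le C(\|x-y\|+R)$ for all $x,y\in\calC\cap Q_{2n}$.
\end{enumerate}
\end{lemma}

When (a) holds and $n$ is large, we define
\begin{equation}\label{eq-Dn}
D_n=\bigcup_{x\in\K}Q_{2R^{13}}(x).
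\end{equation}
Otherwise we put $D_n=\varnothing$.

\begin{proof}[Proof of Theorem~\ref{thm-main}: volume and position of the islands]
By (a), $|D_n|\le R^{19d}\le L^{C}$, and every site of $D_n$ has norm at least
$\rho/2\ge nL^{-136d}\ge nL^{-100d^2}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem-islands}}

We need two estimates from percolation theory. For $\pe>p_c(\Z^d)$, $k\ge1$ and
$x\in\Z^d$,
\begin{align}
\P(|\calC|=k)&\le\exp(-ck^{(d-1)/d}),\label{eq-KZ}\\
\P(C\|x\|<D(0,x)<\infty)&\le C\exp(-c\|x\|).\label{eq-AP}
\end{align}
The first was proved by Kesten and Zhang \cite{KZ90} above the critical point of a
half-space, which equals $p_c(\Z^d)$ by Grimmett and Marstrand \cite{GM90}. The
second is the theorem of Antal and Pisztora \cite[Theorem 1.1]{AP96}. Their proof
is written for bonds and carries over to sites, and \cite{DX17} relies on the same
site version.

By \eqref{eq-tail}, $\E|\K|\le CR^{4d}$ and $\E|\K\cap Q_\rho|\le CR^{-5d}$. Sites
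at distance more than $2R$ belong to $\K$ independently, so the expected number of
pairs violating (b) is at most $Cn^d\rho^dq^2=CR^{-d}$. This proves (a) and (b).

For (c), consider the event that $\lambda_{R+1}(v)\ge e^{6\delta}\lambda_*$ and
$|\calC_{R+1}(v)|\ge R$. Both conditions are increasing, and the second holds
whenever $v$ lies in an infinite cluster. By the Harris--FKG inequality and
\eqref{eq-tail}, the event has probability at least $cqR^{-d}$. These events are
independent as $v$ ranges over $(2R+3)\Z^d\cap Q_{n/R}$, a set of at least
$c(n/R^2)^d$ sites. So one of them occurs with probability at least
$1-\exp(-cR^d)$. By \eqref{eq-KZ}, with high probability no finite cluster with
$R$ or more sites meets $Q_n$. The site $v$ that we found then lies in the unique
infinite cluster, which is $\calC$, and $\mu(v)\ge\lambda_{R+1}(v)$.

By \eqref{eq-AP}, with high probability $D(x,y)\le C\|x-y\|$ for all
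$x,y\in\calC\cap Q_{3n}$ with $\|x-y\|\ge R$. If $x,y\in\calC\cap Q_{2n}$ are
closer than that, join both of them to a site of $\calC$ at distance exactly $2R$
from $x$. This proves (d).\qed

\section{Endpoint localization}\label{sec-endpoint}

In this section we fix an environment in which the conclusions of
Lemma~\ref{lem-islands} hold. All bounds are uniform over such environments. Let
$y_*$ be the first site of the path $S_0,\dots,S_n$ at which $\mu$ attains its
maximum over $S_{[0,n]}$, and let
\begin{equation}\label{eq-T}
T_*=\min\{t\ge0:\ \mu(S_t)\ge e^{-3\theta}\mu(y_*)\}.
\end{equation}
This is not a stopping time. That causes no difficulty, because each bad event
below has conditional probability at most $e^{-R}$, and so we can sum over all
sites and times. We show that the walk finds a good site, and that it cannot leave
an almost optimal one.

\begin{lemma}\label{lem-reach}
We have $h_n(0)\ge(e^{5\delta}\lambda_*)^n$ and
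$\Pr(\mu(y_*)<e^{4\delta}\lambda_*\mid\tau>n)\le e^{-R}$.
\end{lemma}

\begin{proposition}\label{prop-stay}
Let $x\in\Lambda$ satisfy $\mu(x)\ge e^{3\delta}\lambda_*$. Then $x$ is within
distance $R^{11}$ of $\K$. Let $F_x$ be the event that, during $[0,n]$, the walk
visits only sites where $\mu\le e^{3\theta}\mu(x)$, visits $x$, and at some later
time is outside $Q_{R^{13}}(x)$. Then $\Pr(F_x\mid\tau>n)\le e^{-R}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm-main}: confinement]
Let $E$ be the event that $\tau>n$, that $\mu(y_*)\ge e^{4\delta}\lambda_*$, and
that none of the events $F_x$ occurs. Then $\Pr(E\mid\tau>n)\ge1-n^Ce^{-R}$. On
$E$, the site $x=S_{T_*}$ satisfies $\mu(x)\ge e^{3\delta}\lambda_*$, and
$\mu\le\mu(y_*)\le e^{3\theta}\mu(x)$ along the whole path. Since $F_x$ fails and
$x$ is within $R^{11}$ of $\K$,
\begin{equation}\label{eq-confined}
S_{[T_*,n]}\subset Q_{R^{13}}(S_{T_*})\subset D_n\qquad\text{on }E.
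\end{equation}
In particular $S_n\in D_n$ on $E$.
\end{proof}

\subsection{A lower bound on survival probabilities}

The next lemma bounds the cost of spending $\ell$ additional steps near a site
$x$.

\begin{lemma}\label{lem-wait}
If $x,u,w\in\Lambda$ and $\mu(x)\ge\lambda_*$, then for all integers
$\ell,m\ge0$,
\[
h_{\ell+m}(u)\ge
\exp\big\{-C(\|u-x\|+\|w-x\|+R^{11})\big\}\,\mu(x)^\ell\,h_m(w).
\]
\end{lemma}

\begin{proof}
Let $A=\calC_{R^{11}}(x)$, and let $a\in A$ maximize its principal eigenvector
$\phi$, so that $\phi(a)^2\ge1/|A|$. Let $\ell'$ be the even number in
$\{\ell,\ell+1\}$. By the spectral theorem,
$P_A^{\ell'}(a,a)\ge\phi(a)^2\mu(x)^{\ell'}\ge\mu(x)^\ell/(2|A|)$. The walk
survives at least $\ell+m$ steps if it follows a shortest open path from $u$ to
$a$, makes a loop of $\ell'$ steps in $A$, follows a shortest open path to $w$,
and survives $m$ more steps. This has probability
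$(2d)^{-D(u,a)-D(a,w)}P_A^{\ell'}(a,a)h_m(w)$. Now apply
Lemma~\ref{lem-islands}(d).
\end{proof}

\subsection{Proof of Lemma~\ref{lem-reach} and Proposition~\ref{prop-stay}}

\begin{proof}[Proof of Lemma~\ref{lem-reach}]
Apply Lemma~\ref{lem-wait} with $u=0$, $\ell=n$, $m=0$, and with $x=w$ equal to
the site $v$ of Lemma~\ref{lem-islands}(c). Since $\delta n=Ln/R$, we get
\[
h_n(0)\ge e^{-Cn/R}(e^{6\delta}\lambda_*)^n\ge(e^{5\delta}\lambda_*)^n.
\]
By \eqref{eq-norm} and \eqref{eq-two-scales}, the walk stays in
$\{x\in\Lambda:\mu(x)<e^{4\delta}\lambda_*\}$ for $n$ steps with probability at
most $|Q_n|^{1/2}(e^{4\delta+\theta}\lambda_*)^n\le e^{-R}h_n(0)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-stay}]
Since $\mu(x)>e^\delta\lambda_*$, the set $\calC_{R^{11}}(x)$ meets $\K$ by
\eqref{eq-two-scales}. This is the first assertion. Put $U=Q_{2R^{11}}(x)$. By
Lemma~\ref{lem-islands}(b),
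\begin{equation}\label{eq-annulus}
\K\cap Q_{\rho/2}(x)\subset U.
\end{equation}

Suppose that $F_x$ occurs and $\tau>n$. Take a time after the visit to $x$ at
which the walk is outside $Q_{R^{13}}(x)$. Let $[s,s+\ell]\subset[0,n]$ be the
maximal interval containing this time during which the walk is outside $U$. Then
$\ell\ge R^{12}$, the site $u=S_s$ is adjacent to $U$, and either $w=S_{s+\ell}$
is adjacent to $U$ or $s+\ell=n$. We fix $s,\ell,u,w$ and bound the probability of
this scenario.

Put $m=\min(\ell,\lfloor\rho/3\rfloor)$, so that $m\ge R^{12}$ and
$\ell\le4R^9m$. By \eqref{eq-annulus}, the first $m$ steps of the excursion lie in
$A_1=\Lambda\setminus\K$. The remaining steps lie in
$A_2=\{y\in\Lambda:\mu(y)\le e^{3\theta}\mu(x)\}$. By \eqref{eq-two-scales},
$\lambda(A_1)\le e^{-2\delta}\mu(x)$ and $\lambda(A_2)\le e^{4\theta}\mu(x)$.
Since $4\theta\ell\le16\delta m/R\le\delta m$, the excursion has probability at
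most
\[
\sum_{y}P_{A_1}^m(u,y)P_{A_2}^{\ell-m}(y,w)
\le\lambda(A_1)^m\lambda(A_2)^{\ell-m}
\le e^{-\delta m}\mu(x)^\ell\le e^{-LR^{11}}\mu(x)^\ell.
\]
We compare it with waiting near $x$. Lemma~\ref{lem-wait} gives
\[
\mu(x)^\ell\,h_{n-s-\ell}(w)\le e^{CR^{11}}h_{n-s}(u).
\]
Here, if $s+\ell=n$, we first replace $w$ by $u$, using $h_0(w)=h_0(u)=1$. By the
Markov property, the scenario has probability at most
\[
P_\calC^s(0,u)\,e^{-LR^{11}}\mu(x)^\ell\,h_{n-s-\ell}(w)
\le e^{-R^{11}}P_\calC^s(0,u)\,h_{n-s}(u)\le e^{-R^{11}}h_n(0).
\]
There are at most $n^C$ choices of $s,\ell,u,w$, and the proposition follows.
\end{proof}

\section{Path localization}\label{sec-path}

It remains to bound $T_*$. Before this time the walk stays in $A_{y_*}$, where
\[
A_y=\{x\in\Lambda:\ \mu(x)<e^{-3\theta}\mu(y)\}.
\]

\begin{proposition}\label{prop-travel}
There is a constant $C_1\ge1$ such that the following holds with high probability.
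Let $y,w\in\Lambda$ satisfy $\mu(y)\ge\lambda_*$, $\|w-y\|\le2R^{13}$ and
$\|w\|\ge\rho/2$. Then
\[
\Pr\big(S_{[0,t]}\subset A_y,\ S_t=w\mid\tau>n\big)\le e^{-R}
\qquad\text{whenever }C_1\|w\|\le t\le n.
\]
\end{proposition}

We split a path from $0$ to $w$ into its loop erasure and its loops. A long loop
erasure is unlikely by \eqref{eq-range}. For a short one we use an exponential
moment for the loops, and for this we need to know that few sites of a
self-avoiding path can support long loops.

Put $\varepsilon=1/(400d^2)$. For an integer $s\ge1$, let $\calM_s$ be the set of
sites $x$ such that $Q_s(x)$ contains an $\lceil s^\varepsilon\rceil$-slow site.
The event $\{x\in\calM_s\}$ is determined by the environment in $Q_{2s}(x)$. By
\eqref{eq-slow}, its probability decays faster than any power of $s$. The Markov
property at the multiples of $\lceil s^\varepsilon\rceil$ gives
\begin{equation}\label{eq-fast}
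h_s(x)\le2^{-\lfloor s/\lceil s^\varepsilon\rceil\rfloor}
\le2\exp(-s^{1-\varepsilon}/3)\qquad\text{for }x\notin\calM_s.
\end{equation}
The next lemma is a simple case of the bounds for greedy lattice animals
\cite{CGGK}.

\begin{lemma}\label{lem-animal}
With high probability, $|\eta\cap\calM_s|\le Cs^{-3}|\eta|$ for every
$1\le s\le\theta^{-2}$ and every self-avoiding path $\eta$ from the origin with
$|\eta|\ge\sqrt n$.
\end{lemma}

\begin{proof}
The claim is trivial for $s$ below any fixed constant. Fix a larger $s$ and a
length $k\ge\sqrt n$, and put $b=s^{d+3}$ and $j=\lceil k/b\rceil$. Since $b\le k$,
we have $(8s+1)^dj\le Cs^{-3}k$. Suppose that a path of $k$ steps from $x_0=0$
contains $(8s+1)^dj$ sites of $\calM_s$. Choose greedily $j$ of them at mutual
distances larger than $4s$, and list them as $x_1,\dots,x_j$ in their order along
the path. Then $\sum_i\|x_i-x_{i-1}\|\le k\le jb$. The number of sequences with
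this last property is at most
\[
e^j\Big(\sum_{x\in\Z^d}e^{-\|x\|/b}\Big)^j\le(Cb^d)^j.
\]
By independence, such a path exists with probability at most
$(Cb^d\,\P(0\in\calM_s))^j$, which is at most $2^{-j}$ once $s$ exceeds a
constant. As $b\le L^C$, the sum of these bounds over $s\le\theta^{-2}$ and
$k\ge\sqrt n$ tends to zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-travel}]
Fix an environment in which \eqref{eq-range} and the conclusions of
Lemmas~\ref{lem-islands} and \ref{lem-animal} hold. Write $A=A_y$ and
$\beta=1/\mu(y)$. By \eqref{eq-two-scales} and Proposition~\ref{prop-tail},
\begin{equation}\label{eq-beta}
\beta\lambda(A)\le e^{-2\theta},\qquad
1\le\beta\le e^\theta\beta\le\exp(CL^{-2/d}).
\end{equation}
Give each path $\gamma$ the weight $(\beta/2d)^{|\gamma|}$, and let
\[
W=\sum_{s\le t}\beta^sP_\calC^s(0,w)
\]
be the total weight of the open paths from $0$ to $w$ with at most $t$ steps. In
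Steps 1--3 we prove that
\begin{equation}\label{eq-weight}
\beta^tP_A^t(0,w)\le3e^{-\theta t/2}W.
\end{equation}

\smallskip\noindent{\bf Step 1: loops at one site.}
For $x\in A$ let $f(x)=\sum_{s\ge1}s\,(e^\theta\beta)^sP_A^s(x,x)$. By
\eqref{eq-norm} and \eqref{eq-beta}, the $s$-th term is at most $se^{-\theta s}$,
so the terms with $s>\theta^{-2}$ add up to at most one. If
$s\le\theta^{-2}\le L^{400d}$, then $L^{-2/d}\le s^{-2\varepsilon}$. If in
addition $x\notin\calM_s$, then by \eqref{eq-fast} and \eqref{eq-beta} the $s$-th
term is at most $2s\exp(Cs^{1-2\varepsilon}-s^{1-\varepsilon}/3)$, which is
summable. Hence
\[
f(x)\le C+\sum_{s\le\theta^{-2}}s\,\one_{\{x\in\calM_s\}}.
\]
A self-avoiding path $\eta$ in $A$ from $0$ to $w$ has at least $\rho/2\ge\sqrt n$
steps. So Lemma~\ref{lem-animal} gives a constant $C_2$, not depending on $C_1$,
such that for every such path
\begin{equation}\label{eq-f}
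\sum_{x\in\eta}f(x)\le C_2|\eta|.
\end{equation}
Put $a=1/(2+2C_2)$.

\smallskip\noindent{\bf Step 2: short loop erasures.}
Cut a path $\gamma$ in $A$ from $0$ to $w$ at its last visit to $\eta_0=0$, call
the next site $\eta_1$, cut at the last visit to $\eta_1$, and so on. This
produces the loop erasure $\eta=(\eta_0,\dots,\eta_k)$, a self-avoiding path from
$0$ to $w$, and loops $l_0,\dots,l_k$. Here $l_i$ is a path, possibly with no
steps, from $\eta_i$ to $\eta_i$ in $A\setminus\{\eta_0,\dots,\eta_{i-1}\}$. Every
choice of $\eta$ and of such loops comes from exactly one $\gamma$ (see
\cite[Chapter 9]{LL10}).

Fix $\eta$ with $k\le at$. The paths in $A$ of all lengths with loop erasure
$\eta$ have finite total weight, by \eqref{eq-beta}. Normalize their weights to a
probability measure $\nu$. Since $|\gamma|=k+\sum_i|l_i|$, the loops are
independent under $\nu$, and each has law proportional to its weight. The
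normalizing constant for $l_i$ is at least one, because the loop with no steps has
weight one. Using $e^u-1\le ue^u$, we get
\[
\nu\big[e^{\theta|l_i|}\big]
\le1+\sum_{s\ge1}(e^{\theta s}-1)\beta^sP_A^s(\eta_i,\eta_i)
\le1+\theta f(\eta_i).
\]
With \eqref{eq-f} this gives
$\nu[e^{\theta|\gamma|}]\le e^{(1+C_2)\theta k}\le e^{\theta t/2}$. Hence
$\nu(|\gamma|\ge t)\le e^{-\theta t/2}\le1/2$, and so
\[
\nu(|\gamma|=t)\le2e^{-\theta t/2}\,\nu(|\gamma|<t).
\]
Now undo the normalization and sum over $\eta$. The paths whose loop erasure has
at most $at$ steps contribute at most $2e^{-\theta t/2}W$ to the left side of
\eqref{eq-weight}.

\smallskip\noindent{\bf Step 3: long loop erasures.}
Each remaining path visits more than $at\ge\sqrt n$ sites. By \eqref{eq-range} and
\eqref{eq-beta}, these paths contribute at most
$\beta^t\pe^{at/2}\le\pe^{at/3}$. By Lemma~\ref{lem-islands}(d),
$D(0,w)\le C\|w\|\le Ct/C_1$. We choose $C_1$ so large that this implies
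$D(0,w)\le t$ and $(2d)^{-D(0,w)}\ge\pe^{at/6}$. A shortest open path then shows
that $W\ge\pe^{at/6}$. So the contribution is at most
$\pe^{at/6}W\le e^{-\theta t/2}W$, and \eqref{eq-weight} is proved.

\smallskip\noindent{\bf Step 4: the time saved is spent near $y$.}
For $s\le t$, Lemma~\ref{lem-wait} with $x=y$ and $u=w$ gives
$\mu(y)^{t-s}h_{n-t}(w)\le e^{CR^{13}}h_{n-s}(w)$. Multiplying \eqref{eq-weight}
by $\mu(y)^th_{n-t}(w)$, we obtain
\[
P_A^t(0,w)\,h_{n-t}(w)
\le3e^{CR^{13}-\theta t/2}\sum_{s\le t}P_\calC^s(0,w)\,h_{n-s}(w)
\le3(n+1)\,e^{CR^{13}-\theta t/2}\,h_n(0).
\]
The left side equals $\Pr(S_{[0,t]}\subset A,\,S_t=w,\,\tau>n)$. Since
$\theta t\ge\theta\rho/2\ge\sqrt n$, the right side is at most $e^{-R}h_n(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}: travel time]
Fix an environment in which \eqref{eq-range} and the conclusions of
Lemma~\ref{lem-islands} and Proposition~\ref{prop-travel} hold, and suppose that
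the event $E$ of Section~\ref{sec-endpoint} occurs. By \eqref{eq-confined},
$S_{T_*}\in D_n$, so $\|S_{T_*}\|\ge\rho-2R^{13}$ and $T_*\ge1$. By \eqref{eq-T},
we have $S_{[0,T_*-1]}\subset A_{y_*}$, and $y_*$ is visited during $[T_*,n]$.
Hence $w=S_{T_*-1}$ satisfies $\|w\|\ge\rho/2$ and, by \eqref{eq-confined} again,
$\|w-y_*\|\le2R^{13}$. Sum the bound of Proposition~\ref{prop-travel} over
$y,w,t$. Outside an event of conditional probability at most $n^Ce^{-R}$, we get
$T_*-1<C_1\|w\|$, and therefore
\begin{equation}\label{eq-linear}
T_*\le C\|S_{T_*}\|\le C|S_{T_*}|.
\end{equation}

Next, $h_n(0)\ge\lambda_*^n\ge\exp(-CnL^{-2/d})$ by Lemma~\ref{lem-reach} and
Proposition~\ref{prop-tail}. So \eqref{eq-range} shows that, for a large constant
$C_3$,
\[
\Pr\big(|S_{[0,n]}|\ge C_3nL^{-2/d}\mid\tau>n\big)\le e^{-R}.
\]
Since $\|S_{T_*}\|\le|S_{[0,n]}|$, outside these exceptional events
\eqref{eq-linear} gives $T_*\le CnL^{-2/d}$.

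Finally, take $C_0$ large and set $T=\min(T_*,\lfloor C_0nL^{-2/d}\rfloor)$. With
conditional probability at least $1-n^Ce^{-R}$, we have $T=T_*$ and both
\eqref{eq-confined} and \eqref{eq-linear} hold. This proves \eqref{eq-main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An95} P.~Antal. Enlargement of obstacles for the simple random walk.
\emph{Ann. Probab.} 23 (1995), 1061--1101.

\bibitem{AP96} P.~Antal and A.~Pisztora. On the chemical distance for
supercritical Bernoulli percolation. \emph{Ann. Probab.} 24 (1996), 1036--1048.

\bibitem{CGGK} J.~T.~Cox, A.~Gandolfi, P.~S.~Griffin and H.~Kesten. Greedy lattice
animals I: upper bounds. \emph{Ann. Appl. Probab.} 3 (1993), 1151--1169.

\bibitem{DFSX} J.~Ding, R.~Fukushima, R.~Sun and C.~Xu. Distribution of the random
walk conditioned on survival among quenched Bernoulli obstacles.
\emph{Ann. Probab.} 49 (2021), 206--243. arXiv:1910.04449.

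\bibitem{DX17} J.~Ding and C.~Xu. Poly-logarithmic localization for random walks
among random obstacles. \emph{Ann. Probab.} 47 (2019), 2011--2048.
arXiv:1703.06922.

\bibitem{DX18} J.~Ding and C.~Xu. Localization for random walks among random
obstacles in a single Euclidean ball. \emph{Comm. Math. Phys.} 375 (2020),
949--1001. arXiv:1807.08168.

\bibitem{DV79} M.~D.~Donsker and S.~R.~S.~Varadhan. On the number of distinct
sites visited by a random walk. \emph{Comm. Pure Appl. Math.} 32 (1979), 721--747.

\bibitem{GM90} G.~R.~Grimmett and J.~M.~Marstrand. The supercritical phase of
percolation is well behaved. \emph{Proc. Roy. Soc. London Ser. A} 430 (1990),
439--457.

\bibitem{KZ90} H.~Kesten and Y.~Zhang. The probability of a large finite cluster
in supercritical Bernoulli percolation. \emph{Ann. Probab.} 18 (1990), 537--555.

\bibitem{Ko16} W.~K\"onig. \emph{The Parabolic Anderson Model: Random Walk in
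Random Potential}. Birkh\"auser, 2016.

\bibitem{LL10} G.~F.~Lawler and V.~Limic. \emph{Random Walk: A Modern
Introduction}. Cambridge University Press, 2010.

\bibitem{Sz95} A.-S.~Sznitman. Crossing velocities and random lattice animals.
\emph{Ann. Probab.} 23 (1995), 1006--1023.

\bibitem{Sz96} A.-S.~Sznitman. Brownian confinement and pinning in a Poissonian
potential. I, II. \emph{Probab. Theory Related Fields} 105 (1996), 1--56.

\bibitem{Sz98} A.-S.~Sznitman. \emph{Brownian Motion, Obstacles and Random Media}.
Springer, 1998.

\end{thebibliography}

\end{document}
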